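\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:}~~{\em #2}\\}
\newcommand{\tp}{^{\sf T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title{Chaos at Simultaneous Border-Collision and Period-Doubling Bifurcations in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a piecewise-smooth, continuous map of $\mathbb{R}^N$ near a point where a border-collision bifurcation meets a period-doubling bifurcation.
Simpson and Meiss found the bifurcation curves for every $N$, and determined when there is chaos for $N=1$.
We extend their dichotomy to all dimensions.
If a projected slope is below an explicit threshold, every local orbit converges to a fixed point or a two-cycle.
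If it is above a second threshold and the non-critical multipliers are stable, there is a chaotic attracting set throughout a sector of the parameter plane.
For weak transverse coupling we close the gap between the thresholds.
The exact criterion is an infinite sequence of determinant conditions.
We prove that no finite algebraic criterion for chaos exists when $N \ge 2$.
\end{abstract}

{\bf
When a fixed point doubles its period very close to a switching manifold, the new two-cycle reaches the manifold almost at once.
In one dimension a single slope decides whether chaos follows.
In more dimensions the collision throws orbits off the center manifold, so the usual reduction does not apply.
We show that the outcome can nevertheless be read from the eigenvalues of two matrices over an explicit range.
Between the two outcomes familiar from one dimension lie infinitely many others, in which the period is instantly multiplied by a power of two.
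}

\section{Introduction}

Continuous maps with a switching manifold arise in models of power converters, friction oscillators and economies.
A fixed point that meets the manifold undergoes a {\em border-collision bifurcation}; see \cite{Si16} for a review.
If at the collision one half-map has a multiplier $-1$, the bifurcation has codimension two and nonlinear terms matter.

Simpson and Meiss \cite{SiMe09} showed that a period-doubling curve issues from such a point, together with a tangent curve on which the two-cycle meets the switching manifold.
Colombo and Dercole \cite{CoDe10} obtained the same geometry for general discontinuity boundaries.
For one-dimensional maps, \cite{SiMe09} also shows that chaos occurs if the slope of the other half-map exceeds $1$, and that there are no periods above two if it is less than $1$.
The $N$-dimensional theorem of \cite{SiMe09} concerns only fixed points and two-cycles.
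The recent account \cite{Si24} describes the dynamics beyond the collision as not yet fully explored.

Chaos at other border collisions has been established with trapping regions and expanding cones.
See \cite{GhMc23} for planar maps with two saddles, and \cite{SiGl21} for the inclusion of nonlinear terms.
The closest $N$-dimensional result is that of Ghosh and Simpson \cite{GhSi24}.
It requires multipliers $\alpha>1$ and $-\beta<-1$, with all others of modulus less than $\frac{3}{7}(1-\frac{1}{\alpha})/(N-1)$, among other conditions.
The collision of the two-cycle is governed by a map with $\alpha=1$, so that result does not apply.

Here we use a frequency condition, of the kind found in the circle criterion of control theory.
It does not require the remaining multipliers to be small.
With one sign it gives a quadratic form that is monotone on differences of orbits, as in the work of Smith \cite{Sm86}.
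With the other it gives an expanding cone defined by a quadratic form, as in \cite{Le80}.
To locate the onset of chaos exactly we use the doubling renormalization of Ito, Tanaka and Nakada \cite{ItTa79}, whose planar version is developed in \cite{GhMc24} and references therein.

We fix notation in \S\ref{sec:FORM}.
The thresholds for order and chaos are given in \S\ref{sec:UNFOLD}.
In \S\ref{sec:EXACT} we find the exact threshold for weak coupling and show that a finite criterion is impossible.
Conclusions are in \S\ref{sec:CONC} and proofs are in the appendices.

\section{The codimension-two point and setup}
\label{sec:FORM}

For $x \in \mathbb{R}^N$, $N \ge 1$, write $s=e_1\tp x$, $s^+=\max(s,0)$ and $\Sigma=\{s=0\}$.
Consider
\[
f = \begin{cases} f^{(L)}, & s \le 0, \\ f^{(R)}, & s \ge 0, \end{cases}
\qquad
f^{(i)}(x;\mu,\eta)=\mu b(\mu,\eta)+A_i(\mu,\eta)x+O(|x|^2),
\]
where the half-maps are $C^4$ near the origin and agree on $\Sigma$.
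When written without arguments, $A_L$, $A_R$ and $b$ are evaluated at $\mu=\eta=0$.
Throughout we assume the hypotheses of \cite[Theorem 2]{SiMe09}:
\begin{enumerate}[label=\roman*)]
\item $-1$ is a simple eigenvalue of $A_L$ and the only one of modulus one.
Its derivative with respect to $\eta$ is $1$, and it has an eigenvector $v$ with $e_1\tp v=1$.
\item $e_1\tp(I-A_L)^{-1}b \ne 0$. We scale $\mu$ so that this number is $\frac12$.
\item $\det(I-A_LA_R)\ne 0$.
\item The coefficient $c_0$ defined next is nonzero.
\end{enumerate}

We use the following facts from \cite{SiMe09} (Theorems 1 and 2, and Step 2 of Appendix A).
The map $f^{(L)}$ has a $C^3$ center manifold $x=H(s;\mu,\eta)$, tangent to $v$ at the codimension-two point, on which it acts as $s\mapsto\phi(s;\mu,\eta)$.
At $\mu=\eta=0$ we have $\phi^2(s)=s-2c_0s^3+o(s^3)$.
There is a curve $\eta=h_2(\mu)$ through the origin such that
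\begin{equation}
m:=\phi(0)=\mu\,(1+o(1)), \qquad
\rho:=\phi^2(0)=\mu\,(\eta-h_2(\mu))\,(1+o(1)).
\label{eq:mrho}
\end{equation}
On this curve the two-cycle meets $\Sigma$.
We define the sector
\[
\mathcal{S}=\{\mu<0,\ \eta<h_2(\mu)\}=\{m<0<\rho\}.
\]

Let $w\tp A_L=-w\tp$ and $w\tp v=1$.
Let $S$ be the restriction of $A_L$ to $Y=\ker w\tp$.
We call $S$ {\em stable} if its eigenvalues lie inside the unit circle.
Define the {\em projected slope} $a$ and the {\em coupling} $d$ by
\[
A_Rv=av+d, \qquad a\in\mathbb{R}, \quad d\in Y.
\]
By continuity $A_R=A_L+((1+a)v+d)e_1\tp$, so $A_L$, $a$ and $d$ may be chosen independently.
For $|z|=1$ put
\[
K_1(z)=e_1\tp(zI-S)^{-1}d, \qquad
K_2(z)=e_1\tp(zI-S^2)^{-1}Sd=\sum_{j\in\mathbb{Z}}\kappa_jz^{-j}.
\]
Then $K_2(z^2)=\frac12(K_1(z)+K_1(-z))$, and the matrix determinant lemma gives
\begin{equation}
\frac{\det(zI-A_R)}{\det(zI-A_L)}=\frac{z-a}{z+1}-K_1(z), \qquad
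\frac{\det(zI-A_LA_R)}{\det(zI-A_L^2)}=\frac{z+a}{z-1}-K_2(z).
\label{eq:det}
\end{equation}
Thus $a$, $K_1$ and $K_2$ depend only on the eigenvalues of $A_L$ and $A_R$, and (iii) says that $a\ne-1$.

Let $\mathcal{N}=\{|x|\le\delta\}$ and $|\mu|,|\eta|\le\delta$.
A {\em local orbit} is a forward orbit contained in $\mathcal{N}$.
An {\em attracting set} is a compact invariant set that uniformly attracts a neighborhood of itself.
We call it {\em chaotic, with exponent} $\chi>0$, if $\liminf\frac1n\ln\|Df^n(x)\|\ge\chi$ at every one of its points.
Either one-sided Jacobian may be used on $\Sigma$.
Entropy always means topological entropy.

\section{Unfolding in any dimension}
\label{sec:UNFOLD}

The following numbers depend on $A_L$ and $d$ but not on $a$:
\[
a_-=1-2\max_{|z|=1}\re K_1(z), \qquad
a_+=1-2\min_{|z|=1}\re K_2(z), \qquad
a_{\rm h}=3+6\sum_j|\kappa_j|.
\]
They satisfy $a_-\le a_+<a_{\rm h}$.

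\begin{theorem}~\\
\label{th:main}
Assume (i)--(iv). There exist $\delta,\chi,C>0$ such that the following hold.
\begin{enumerate}[label=\arabic*)]
\item If $a<a_-$, every local orbit converges to a fixed point or a two-cycle.
\item Suppose $a>a_+$ and $S$ is stable.
\begin{enumerate}[label=\alph*)]
\item For all $(\mu,\eta)\in\mathcal{S}$ there is a chaotic attracting set $\Lambda$, with exponent $\chi$, within distance $C\rho$ of a two-cycle.
It contains cycles of least period $2^j$ for every $j\ge1$.
\item Unless $a$ lies in a countable set determined by $A_L$ and $d$, the entropy of $f$ on $\Lambda$ is at least $\chi$.
\item For $\mu<0$, every local orbit with $\limsup s_n\le|\mu|/C$ converges to a fixed point, to a two-cycle, or (only in $\mathcal{S}$) to $\Lambda$.
\end{enumerate}
\item If $a>a_{\rm h}$, then for all $(\mu,\eta)\in\mathcal{S}$ there is a compact invariant set in $|x|\le C|\mu|$ with entropy at least $\frac12\ln\frac{1+\sqrt5}{2}$.
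Here $S$ need not be stable.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{sec:A}.
No smallness is assumed of $S$ or $d$, and part 1 allows unstable directions.
For $N=1$ the number $a$ is the slope of $f^{(R)}$ and $a_-=a_+=1$, the threshold of \cite{SiMe09}.

The proof compares $f$ with two piecewise-linear maps.
Write $x=uv+y$ with $y\in Y$, so that $s=u+e_1\tp y$, and define
\begin{equation}
\begin{aligned}
g_m&: & u'&=m-u+(1+a)s^+, & y'&=Sy+d\,s^+,\\
G_r&: & u'&=r+u-(1+a)s^+, & y'&=S^2y+Sd\,s^+.
\end{aligned}
\label{eq:gG}
\end{equation}
The first describes $f$ at the scale $|\mu|$.
The second, with $r=\rho$, describes $f^2$ at the much smaller scale $|\rho|$.
Its matrices are $A_L^2$ and $A_LA_R$.

In the plane the hypothesis of part 2 is often very simple.
If $N=2$, $S$ is stable and $\det(A_LA_R)\ge0$, then
\begin{equation}
a>a_+ \iff \det(I+A_LA_R)<0,
\label{eq:planar}
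\end{equation}
as shown in Appendix \ref{sec:C}.
So for planar maps that are invertible, or have a singular half-map, there is chaos whenever $A_LA_R$ has an eigenvalue below $-1$ and its other eigenvalue is above $-1$.

As an illustration of part 1, the planar example of \cite{SiMe09} has
\[
A_L=\begin{bmatrix}-\frac12&1\\ \frac12&0\end{bmatrix}, \qquad
A_R=\begin{bmatrix}-\frac12&1\\ \frac16&0\end{bmatrix}.
\]
Here $a=-\frac79$ and $K_1(z)=-\frac29(z-\frac12)^{-1}$, so $a_-=\frac{19}{27}$.
The fixed points and two-cycles found there therefore account for all local limit sets.

\section{The exact onset of chaos}
\label{sec:EXACT}

Theorem \ref{th:main} leaves the interval $[a_-,a_+]$ undecided.
To treat it, define
\[
M_{-1}=A_L, \quad M_0=A_LA_R, \quad M_{j+1}=M_jM_{j-1}^2, \qquad D_j=\det(I+M_j) \quad (j\ge0).
\]

\begin{theorem}~\\
\label{th:exact}
Fix $A_L$ with $S$ stable.
There exist $\theta,\varepsilon>0$ such that for $|d|\le\varepsilon^2$ each $D_j$, as a function of $a$, has exactly one zero $a_j$ in $[1-\theta,1+\theta]$.
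Put
\[
a^*=\sup_{j\ge0}a_j.
\]
Assume (i)--(iv) and $\det(I-A_R)\ne0$, with no other restriction on $a$.
Then for small $\delta$:
\begin{enumerate}[label=\arabic*)]
\item Outside $\mathcal{S}$, every local orbit converges to a fixed point or a two-cycle.
\item If $a>a^*$, then throughout $\mathcal{S}$ there is a chaotic attracting set with positive entropy.
\item Suppose $a<a^*$ and $a\notin\{a_j\}$, and let $k$ be the least index with $a<a_k$.
Then every local orbit converges to a cycle whose period divides $2^{k+1}$.
If $k\ge1$, there is an asymptotically stable cycle of least period $2^{k+1}$ throughout $\mathcal{S}$.
\end{enumerate}
\end{theorem}

This is proved in Appendix \ref{sec:B}.
If $d=0$, in particular if $N=1$, all the $a_j$ equal $1$.

One would like a finite test that is valid for all $A_L$ and $A_R$, as the inequality $a>1$ is in one dimension.
Call the pair $(A_L,A_R)$ {\em regular} if, for every $f$ with these matrices satisfying (i)--(iv), all local orbits converge to cycles when $\delta$ is small.
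Call it {\em chaotic} if, for every such $f$ and every $\delta$, the set $\mathcal{N}$ contains a compact invariant set of positive entropy for some $|\mu|,|\eta|\le\delta$.
A set is {\em semialgebraic} if it is defined by a finite Boolean combination of polynomial inequalities.

\begin{theorem}~
\label{th:no}
\begin{enumerate}[label=\arabic*)]
\item For each $N\ge2$, no semialgebraic set contains all chaotic pairs and no regular pair.
\item For each $N\ge3$ and $k\ge1$ there are $A_L$ and $d$ as in Theorem \ref{th:exact} with $a_k>\sup_{j\ne k}a_j$.
\item For $N=2$, the threshold in Theorem \ref{th:exact} is $a^*=\max(a_0,a_1)$.
\end{enumerate}
\end{theorem}

This is proved in Appendix \ref{sec:C}.
By part 2, the sequence in Theorem \ref{th:exact} cannot be truncated, and stable cycles of every period $2^{k+1}$ occur already in three dimensions.
Part 3 agrees with the stable period-two and period-four solutions noted for planar piecewise-linear maps in \cite{GhMc24}, where the sum of the two determinants plays the same role as in our proof.

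\section{Conclusions}
\label{sec:CONC}

The one-dimensional alternative between two-cycles and chaos persists in every dimension, with the projected slope in place of the slope.
For weak coupling and stable $S$ a single threshold separates convergence to cycles from chaos.
In dimension two or more, no finite set of polynomial inequalities decides the question in general.

Some matters remain open.
For strong coupling we have not classified the range $a_-\le a\le a_+$, nor the orbits excluded from part 2c of Theorem \ref{th:main}.
For unstable $S$ the undecided range extends to $a_{\rm h}$.
We also do not know whether the countable exception in part 2b is needed.

\appendix

\section{Proof of Theorem \ref{th:main}}
\label{sec:A}

There are seven steps.
The first two reduce limit sets of $f$ to those of (\ref{eq:gG}), the third proves part 1, and the rest prove parts 2 and 3.
The letters $C$ and $\gamma$ denote positive constants that may change from line to line.
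A set $Z$ is {\em invariant} under $P$ if $P(Z)=Z$, and an orbit is {\em complete} if it is indexed by $\mathbb{Z}$.
Two continuous maps with switching manifold $\Sigma$ are {\em close} if their pieces are $C^1$-close.

\step{1}{Straighten the center manifold.}
Replace $x$ by $x-H(s;\mu,\eta)+sv$.
This preserves $s$ and has derivative $I+O(\delta)$.
In the new coordinates $f^{(L)}(tv)=\phi(t)v$, and on a ball of radius $O(\delta)$ containing $\mathcal{N}$,
\begin{equation}
f=g_m+E_1, \qquad f^{(L)}\circ f=G_\rho+E_2, \qquad E_j(0)=0, \quad DE_j=O(\delta).
\label{eq:approx}
\end{equation}
These estimates are unchanged if $x$, $m$ and $\rho$ are divided by the same positive number.

In $\mathcal{S}$ we have $\rho=O(\delta|m|)$ by (\ref{eq:mrho}), so points of size $O(\rho)$ are mapped into $s<0$.
Hence
\[
\tilde G(x)=\rho^{-1}f^2(\rho x)
\]
is $O(\delta)$-close to $G_1$ on any fixed ball, uniformly over $\mathcal{S}$.

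\step{2}{Blow up the limit sets.}
A compact invariant set $Z$ of a map $P$ is {\em chain transitive} if any two of its points are joined by arbitrarily fine pseudo-orbits in $Z$.
We use three standard facts; see \cite{HiSm01}.
First, $\omega$-limit sets of bounded orbits are chain transitive.
Second, chain transitivity passes to Hausdorff limits when the maps converge uniformly.
Third, for chain transitive $Z$,
\begin{equation}
U \text{ open in } Z \text{ and } P(\overline U)\subset U \quad\Longrightarrow\quad U=\emptyset \text{ or } U=Z.
\label{eq:trap}
\end{equation}

Let $\Omega$ be the $\omega$-limit set of a local orbit and let $\sigma=\max_\Omega s^+$.
The line $y=0$ is invariant under $f^{(L)}$, and $f-f^{(L)}=O(s^+)$.
So on $\Omega$ we have $y'=Sy+O(\delta|y|)+O(\sigma)$.
Since $S$ is hyperbolic, for small $\delta$
\begin{equation}
|y|\le C\sigma \quad\text{and}\quad u\le C\sigma \quad\text{on } \Omega.
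\label{eq:apriori}
\end{equation}
If $\sigma=0$, then $\Omega$ lies on the line $y=0$, where $f$ acts as $\phi$.
The map $\phi^2$ is increasing and has at most three fixed points, since $c_0\ne0$.
By (\ref{eq:trap}) its chain transitive sets are points, so $\Omega$ is a fixed point or a two-cycle.

\begin{lemma}
\label{le:blow}
Suppose that
\begin{equation}
\text{every bounded complete orbit of } G_0 \text{ lies in } s\le0.
\label{eq:H}
\end{equation}
Let $\Omega_i$ be $\omega$-limit sets of local orbits, with $\delta_i\to0$ and $\sigma_i>0$.
Along a subsequence one of the following holds.
\begin{enumerate}[label=\Roman*)]
\item $\Omega_i/\sigma_i$ converges to a chain transitive set $Z$ of some $g_m$, with $\max_Zs=1$.
\item $m_i/\sigma_i\to-\infty$ and $\rho_i/\sigma_i\to r$, where $(1+a)r>0$.
Moreover $\Omega_i=\Omega_i'\cup f(\Omega_i')$, where $\Omega_i'$ is $f^2$-invariant and $\Omega_i'/\sigma_i$ converges to a chain transitive set $Z$ of $G_r$.
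\end{enumerate}
The first case is that in which $m_i/\sigma_i$ stays bounded.
\end{lemma}

\begin{proof}
Rescale so that $\sigma_i=1$, and drop the index.
Choose $x^0\in\Omega$ with $s=1$; it is bounded by (\ref{eq:apriori}).
On $\Omega$,
\[
C\ge u(f(x))=m-u+O(1)+O(\delta|u|).
\]
Taking $x=x^0$ bounds $m$ from above.
If $m$ is bounded, the same inequality bounds $u$ from below, and we have case I.

Otherwise we may assume $m\to-\infty$, so that $f^2=f^{(L)}\circ f$ on bounded sets.
On all of $\Omega$,
\begin{equation}
u(f^2(x))=u+\rho+O(1)+O(\delta|u|).
\label{eq:drift}
\end{equation}
At $x^0$ this bounds $\rho$ from above.
At a second preimage of $x^0$, where $u\le C$, it bounds $\rho$ from below.
So we may assume $\rho\to r$.

By (\ref{eq:drift}), complete $f^2$-orbits through $x^0$ converge termwise, along a subsequence, to an orbit of $G_r$ with $y$ and $s^+$ bounded and $s_0=1$.
If $r=0$, then $u$ is also bounded on this orbit, because it changes only when $s>0$.
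That contradicts (\ref{eq:H}), so $r\ne0$.

Let $\Omega'$ be the $\omega$-limit set of the even or of the odd iterates, chosen to contain $x^0$.
Fix a large constant $R$.
By (\ref{eq:drift}), points with $|u+R|\ge R/2$ do not reach the level $u=-R$ in one step of $f^2$.
Points with $|u+R|\le R/2$ have $s<0$, and their value of $u$ changes by $r+o(1)$.
Apply (\ref{eq:trap}) to $\{u>-R\}$ if $r>0$, and to $\{u<-R\}$ if $r<0$.
Either way $u\ge-R$ on $\Omega'$, so these sets converge along a subsequence.
Finally, a bounded orbit of $G_r$ with $r\ne0$ requires $(1+a)r>0$.
\end{proof}

Call a cycle {\em robust} if it is hyperbolic and disjoint from $\Sigma$.
Near a robust cycle, the only nonempty invariant set of a close map is a cycle of the same period.
So if $Z$ in Lemma \ref{le:blow} is a robust $n$-cycle, then for large $i$ the set $\Omega_i$ is an $n$-cycle in case I and a $2n$-cycle in case II.
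Arguing by contradiction as $\delta\to0$, we may therefore classify local orbits by listing the possible sets $Z$.

\step{3}{Construct a quadratic form and prove part 1.}
We use the strict Kalman--Yakubovich--Popov lemma \cite[Theorem 2]{Ra96}.
Let $A$ have no eigenvalue on the unit circle, and let $Q(y,p)$ be a real quadratic form.
Suppose the Hermitian extension of $Q$ is positive at $((zI-A)^{-1}c,1)$ for all $|z|=1$.
Then there is a real quadratic form $W$ such that $Q(y,p)+W(Ay+cp)-W(y)$ is positive definite.
The same holds with ``negative'' in both places.

Take $Q(y,p)=\frac{a-1}{2}p^2+p\,e_1\tp y$, and for $\xi=uv+y$ put
\[
V(\xi)=\frac{u^2}{2(1+a)}+W(y).
\]
If $\xi'$ has components $u'=\pm(u-(1+a)p)$ and $y'$, then
\begin{equation}
V(\xi')-V(\xi)=Q(y,p)+W(y')-W(y)-p(s-p).
\label{eq:V}
\end{equation}

Let $a<a_-$.
The negative version of the lemma applies with $(A,c)=(S,d)$.
The difference $\xi$ of two orbits of $g_m$ evolves as above, with $p$ the difference of the values of $s^+$.
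Then $p(s-p)\ge0$, so
\begin{equation}
V(\xi')-V(\xi)\le-\gamma(|y|^2+p^2).
\label{eq:dec}
\end{equation}
The case $p=0$ gives $V(A_L\xi)\le V(\xi)$, so (\ref{eq:dec}) also holds for $G_r$.
The case $p=s$ shows that $A_R$ and $A_LA_R$ strictly decrease $V$.
Hence neither has an eigenvalue on the unit circle.

Let $x_n$ be a bounded complete orbit of $g_m$, and put $\xi_n=x_{n+2}-x_n$.
By (\ref{eq:dec}), $y(\xi_n)$ and $p_n$ tend to zero as $n\to\pm\infty$, and hence so does $u(\xi_{n+2})-u(\xi_n)$.
The sums $\sum_{j<J}u(\xi_{n+2j})$ are uniformly bounded, so $\xi_n\to0$ at both ends.
The monotone sequence $V(\xi_n)$ is therefore zero, and (\ref{eq:dec}) gives $\xi_n\equiv0$.
Now $0=u_{n+2}-u_n=(1+a)(s_{n+1}^+-s_n^+)$, so $s^+$ is constant along the orbit.
In case I the set $Z$ is thus the fixed point of the right piece, which is robust.

The same argument with $\xi_n=x_{n+1}-x_n$ shows that a bounded complete orbit of $G_r$ is a fixed point, with $(1+a)s^+=r$.
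This gives (\ref{eq:H}), and in case II the set $Z$ is a robust fixed point.
Part 1 follows.

\step{4}{Construct $\Lambda$ and prove part 2c.}
Let $S$ be stable and $a>a_+$.
Then $\kappa_j=0$ for $j\le0$.
The function $\frac{a-1}{2}+\sum_{j\ge1}\kappa_j\cos jt$ is positive, so $a>1$ and $|\kappa_j|\le a-1$.

We claim that a backward orbit of $G_0$ with $y$ and $s^+$ bounded lies in $s\le0$.
As $n\to-\infty$, $u_n$ is nondecreasing and bounded above, so it has a limit $u_{-\infty}$.
Thus $\sum s_n^+<\infty$ and $y_n\to0$, which forces $u_{-\infty}\le0$.
Therefore
\[
s_n=u_{-\infty}+\sum_{j\ge1}(\kappa_j-1-a)s_{n-j}^+\le0.
\]
This proves the claim, and with it (\ref{eq:H}).

Next, forward orbits of $G_1$ satisfy $s_n^+\le C(1+|x_0|)$.
If not, there are orbit segments on which $s^+$ attains its maximum $\sigma$ at the last point, with $\sigma/(1+|x_0|)\to\infty$.
Their lengths tend to infinity, and $|y|\le C\sigma$ on them.
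Dividing by $\sigma$ and passing to a limit gives a backward orbit that contradicts the claim.
The same argument, applied where $s^+$ is nearly maximal, bounds $s^+$ uniformly on all bounded complete orbits of $G_1$.

A bound on $s^+$ bounds $y$.
It then bounds $u$, since $u$ increases by $1$ whenever $s\le0$.
So bounded sets have bounded forward orbits, and the union $\Lambda_0$ of all bounded complete orbits is compact.
Consequently $\Lambda_0$ attracts every bounded set.

Choose a closed ball $\mathcal{B}$ with $\Lambda_0\subset\intr\mathcal{B}$, and $n_0$ with $G_1^n(\mathcal{B})\subset\intr\mathcal{B}$ for $n\ge n_0$.
For small $\delta$ the map $\tilde G$ has this property for $n_0\le n<2n_0$, hence for all $n\ge n_0$.
Its maximal invariant set $\Lambda'$ in $\mathcal{B}$ is an attracting set, and we put $\Lambda=\rho\Lambda'\cup f(\rho\Lambda')$.

If part 2c failed for all $C$ and $\delta$, there would be offending sets $\Omega_i$ with $\sigma_i>0$ and $\sigma_i/|m_i|\to0$.
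Case II applies, with $r>0$.
For large $i$ the parameters then lie in $\mathcal{S}$ and $\Omega_i'/\rho_i\subset\mathcal{B}$.
So $\Omega_i\subset\Lambda$, a contradiction.

\step{5}{Find an expanding cone and prove part 2a.}
Apply the positive version of the lemma in Step 3 with $(A,c)=(S^2,Sd)$.
For $u'=u-(1+a)p$ and $y'=S^2y+Sd\,p$, equation (\ref{eq:V}) gives
\begin{equation}
V(\xi')-V(\xi)\ge\gamma(|y|^2+p^2)-p(s-p).
\label{eq:inc}
\end{equation}
The last term vanishes for the two Jacobians of $G_1$, which have $p=0$ and $p=s$.
Taking $p=0$ shows that $W$ is negative definite.
Taking $s=0$ and $p=u/(1+a)$ shows that $V<0$ on $\Sigma\setminus\{0\}$.
Hence $|s|\ge\gamma|\xi|$ on the cone $\{V\ge0\}$.
Both Jacobians map the nonzero vectors of this cone into $\{V>0\}$, and so do those of $\tilde G$.

By (\ref{eq:inc}), the form $V(M\xi)-V(\xi)$ is positive definite for every product $M$ of the Jacobians of $G_1$ that includes the right one.
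Since $u$ increases by at least $\frac12$ when $s\le0$, there is $n_1$ such that $\tilde G$-orbits from $\mathcal{B}$ enter $s>0$ at least once in any $n_1$ steps.
By continuity, for the Jacobian $M$ of $\tilde G$ along an orbit segment of length at most $2n_1$ that enters $s>0$,
\begin{equation}
V(M\xi)\ge V(\xi)+\gamma|\xi|^2.
\label{eq:block}
\end{equation}
Splitting a long orbit into such segments gives $\lambda>0$ such that, on $\mathcal{B}$,
\begin{equation}
|D\tilde G^nv|\ge\gamma e^{\lambda n}, \qquad\quad
V(D\tilde G^n\xi)\le0 \ \Longrightarrow\ |D\tilde G^n\xi|\le Ce^{-\lambda n}|\xi|.
\label{eq:hyp}
\end{equation}
These bounds hold for $G_1$ as well.
The first shows that $\Lambda$ is chaotic with exponent $\lambda/2$.

To find the cycles we count fixed point indices, an idea used for smooth maps by Franks \cite{Fr85}.
Let $\tilde G^n(x)=x\in\mathcal{B}$, and let $\mathcal{H}$ be the directional derivative of $\tilde G^n$ at $x$.
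It is continuous, piecewise linear and positively homogeneous.
By (\ref{eq:block}), $V(\mathcal{H}\xi)>V(\xi)$ for $\xi\ne0$.
So $x$ is an isolated fixed point, and its index is that of $\mathcal{H}$ at $0$.

Let $\Pi_t(uv+y)=uv+ty$.
For $0\le t\le1$ the map $\Pi_t\mathcal{H}\Pi_t$ also strictly increases $V$, so we may compute the index from the expanding scalar map at $t=0$.
It is $+1$ if $\mathcal{H}$ exchanges the two components of $\{V>0\}$, $-1$ if it preserves both, and $0$ otherwise.
Hence odd iterates of $\tilde G^n$ have the same index at $x$, and even iterates have index at most $0$.

For $n\ge n_0$ the indices of $\tilde G^n$ in $\mathcal{B}$ sum to $1$.
For any $n$ and any odd prime $p$, the sums for $n$ and $np$ agree modulo $p$, because the additional fixed points form cycles of length divisible by $p$.
Taking $p$ large shows that the sum is $1$ for every $n$.
So for $n=2^j$ some point has index $+1$, and its least period must be $2^j$.
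For $f$ its least period is $2^{j+1}$.

\step{6}{Solve for orbits with a given itinerary and prove part 3.}
In this step $S$ need not be stable.
Prescribe the times $n_i$ at which the right piece of $G_1$ is applied, with bounded gaps.
Let $p_n=s_n$ at these times and $p_n=0$ otherwise.
For a bounded solution, $e_1\tp y$ is the convolution $\kappa*p$.
Eliminating $u$ gives the equivalent equations
\begin{align}
a\,p_{n_i}&=(n_{i+1}-n_i)-p_{n_{i+1}}+(\kappa*p)_{n_{i+1}}-(\kappa*p)_{n_i}, \label{eq:p}\\
s_n&=-(n_{i+1}-n)+p_{n_{i+1}}-(\kappa*p)_{n_{i+1}}+(\kappa*p)_n, \qquad n_i<n<n_{i+1}. \label{eq:s}
\end{align}

Let $\Gamma=1+2\sum|\kappa_j|$, suppose $a>a_{\rm h}=3\Gamma$, and allow gaps $1$ and $2$ in any order.
By contraction, (\ref{eq:p}) has a unique bounded solution, and $\Gamma\|p\|_\infty\le2\Gamma/(a-\Gamma)<1$.
So $s_n$ is positive at the prescribed times, negative at all others, and uniformly bounded away from zero.

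The same calculation shows that the linear problem with arbitrary bounded forcing has a uniformly bounded inverse on $\ell^\infty$.
By (\ref{eq:approx}) and the contraction mapping theorem, all these orbits persist for $\tilde G$ with the same signs.
So $\tilde G$ has a compact invariant set that factors onto the golden mean shift.
This proves part 3.
If $S$ is stable, the set can be taken inside $\Lambda'$.

The equations have a second consequence.
For a periodic itinerary, (\ref{eq:p}) is a finite linear system.
It is uniquely solvable for all but finitely many $a$, and its solution tends to zero as $a\to\infty$.
Each $s_n$ in (\ref{eq:s}) is then a rational function of $a$ with a nonzero limit, so it has finitely many zeros.
Every cycle of $G_1$ enters $s>0$, and we may assign its points on $\Sigma$ to the left piece.
Hence, for $a$ outside a countable set, no cycle of $G_1$ meets $\Sigma$.

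\step{7}{Bound the entropy and prove part 2b.}
Return to the hypotheses of part 2.
We first show that an ergodic measure $\nu$ of $G_1$ on $\Lambda_0$ with $\nu(\Sigma)>0$ is supported on a cycle.

Let $L>1$ be a Lipschitz constant of $G_1$, and choose $\vartheta>0$ with $4\vartheta\ln L<(1-4\vartheta)\lambda/2$.
Call $x\in\Lambda_0$ {\em good} if $s_j=0$ for some $j\in[n,2n]$ and $|s_j|\notin(0,\zeta]$ for all $0\le j\le2n$.
Choose $n$ large, and then $\zeta$ small, so that $Ce^{-\lambda n}\le e^{-\lambda n/2}$ in (\ref{eq:hyp}) and the bad points have measure less than $\vartheta$.

Two good points at distance at most $\zeta L^{-2n}$ have the same signs of $s_j$ up to time $2n$, zeros included.
Their difference therefore evolves by the Jacobians, and it lies in $\Sigma$ at some time in $[n,2n]$.
So it has $V\le0$ at time $n$, and $G_1^n$ contracts it by the factor $e^{-\lambda n/2}$.

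Let $\mathcal{G}$ be the set of points for which the proportion of bad points in every initial segment of the $G_1^n$-orbit is at most $2\vartheta$.
The maximal ergodic inequality gives $\nu(\mathcal{G})\ge\frac12$.
By induction and the choice of $\vartheta$, two points of $\mathcal{G}$ at distance at most $\zeta L^{-2n}$ stay that close under $G_1^n$ and approach each other exponentially.
By recurrence there is such a pair $x$, $G_1^T(x)$, with $T\ge1$ and $x$ generic for $\nu$.
Then $G_1^{jT}(x)$ is a Cauchy sequence, so $\nu$ is supported on a cycle.

Now take $a$ outside the countable set of Step 6.
Then no invariant measure on $\Lambda_0$ charges $\Sigma$.
By compactness of empirical measures there are $n_2$ and $\zeta>0$ with the following property.
In any $n_2$ consecutive steps, the proportion of times at which an orbit from $\mathcal{B}$ has $|s|\le\zeta$ is at most $\lambda/(2\ln2)$.
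After halving $\zeta$, the same holds for $\tilde G$.

We finish by comparing growth of length with multiplicity, as in \cite{MiSz80,Bu97}.
Take a segment in $\mathcal{B}$ parallel to $v$.
The coordinate $s$ is monotone along smooth arcs tangent to the cone.
So the points of the segment with a given itinerary of length $n$ form an interval, and the $n$-th image of this interval has bounded length.
By (\ref{eq:hyp}) there are at least $\gamma e^{\lambda n}$ itineraries.
On the other hand, the orbits that stay $\zeta$-close to a given orbit for $n$ steps have at most $Ce^{\lambda n/2}$ itineraries.
Hence the entropy of $\tilde G$ on the forward orbit of $\mathcal{B}$, which equals its entropy on $\Lambda'$, is at least $\lambda/2$.
Take $\chi=\lambda/4$.
\qed

\section{Proof of Theorem \ref{th:exact}}
\label{sec:B}

There are five steps.
We describe one doubling, control the matrices $M_j$ uniformly in $j$, and then treat the ranges of $a$ in turn.

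Use the coordinates $(s,y)$ and a norm on $Y$ with $\|S\|<q<1$.
After $y$ is divided by $\varepsilon$,
\begin{equation}
A_i=\begin{bmatrix}\alpha_i&\omega\tp\\ d_i&S\end{bmatrix}, \qquad
\alpha_L=-1, \quad \alpha_R=a+e_1\tp d, \quad \omega,d_i=O(\varepsilon),
\label{eq:blocks}
\end{equation}
where only $\alpha_R$ depends on $a$.
We choose $\theta$ small in terms of $q$, and then $\varepsilon$ small in terms of $\theta$.
Until Step 5 we assume $|a-1|\le\theta$.

\step{1}{Describe one doubling.}
Let $P$ be a continuous map with affine pieces $P_L$ and $P_R$.
Suppose their matrices satisfy
\begin{equation}
B_L=\diag(1,\tilde S)+O(\theta), \qquad B_R=\diag(-1,\tilde S)+O(\theta), \qquad \|\tilde S\|\le q.
\label{eq:class}
\end{equation}
Let $-\beta$ be the eigenvalue of $B_R$ near $-1$.
The map $P_L$ has a unique invariant line parallel to its leading eigenvector $(1,O(\theta))$.
Let $o$ be the point where this line meets $\Sigma$, and let $r=s(P(o))$.
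The fixed point of $P_R$ is $X=o+(r/2,0)+O(\theta r)$.
If $r>0$, then $P$ maps the box
\[
\mathcal{Q}(P)=\{-\tfrac14r\le s\le\tfrac98r,\ |y-y(o)|\le r\}
\]
into its interior.

Define $\mathcal{R}P(x)=-P_R(P(-x))$.
Its matrices are $B_R^2$ and $B_RB_L$, which satisfy (\ref{eq:class}) with a larger constant.
Its invariant line is the reflection of the leading eigenline of $P_R$ through $X$.
So its data are
\[
o'=-o+O(\theta r), \qquad r'=(\beta^2-1)\,s(X).
\]
If $r>0$ and $\beta>1$, then $-\mathcal{Q}(\mathcal{R}P)$ lies within $O(\theta r)$ of $o$.
It is therefore contained in $\mathcal{Q}(P)$ and is mapped by $P$ into $s>0$.
On it, $P^2(x)=-\mathcal{R}P(-x)$.

\begin{lemma}
\label{le:double}
If $r\le0$, every compact invariant set of $P$ lies in $s\le0$.
Suppose $r>0$ and $Z$ is a chain transitive set on which $s$ takes both signs.
Then $\beta>1$ and $Z=Z'\cup P(Z')$, where $s>0$ on $P(Z')$ and $-Z'$ is chain transitive for $\mathcal{R}P$.
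\end{lemma}

\begin{proof}
Measure $y$ from the invariant line.
Then $y'=(\tilde S+O(\theta))y+O(\theta)s^+$ and $s'\le r+O(\theta|y|)$.
On a compact invariant set with $\sigma=\max s^+>0$, this gives $|y|=O(\theta\sigma)$ and $\sigma\le r+O(\theta^2\sigma)$.
So $r>0$, which is the first assertion.

Now scale so that $r=1$.
On $Z\cap\{s\ge-\frac12\}$ we have $s'=1-|s|+O(\theta)\ge-O(\theta)$.
By (\ref{eq:trap}) and invariance, $-O(\theta)\le s\le1+O(\theta)$ on $Z$.

Let $t$ be the affine function with $t\circ P_R=-\beta t$, normalized so that $t=s-\frac12+O(\theta)$ on $Z$.
Then $P$ reverses the sign of $t$ on $Z$.
This is clear for $s\ge0$, and a point with $s<0$ goes from $t\approx-\frac12$ to $t\approx\frac12$.
Put $Z'=Z\cap\{t\le0\}$.
Then $Z=Z'\cup P(Z')$, we have $s>0$ on $P(Z')$, and $-Z'$ is invariant under $\mathcal{R}P$.

Since $-Z'$ meets $s>0$, the first assertion applied to $\mathcal{R}P$ gives $r'>0$, that is, $\beta>1$.
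For small $\zeta>0$ the set $Z\cap\{|t|\ge\zeta\}$ is then mapped into $\{|t|>\zeta\}$.
So $t\ne0$ on $Z$, by (\ref{eq:trap}).
Thus $P$ exchanges the disjoint compact sets $Z'$ and $P(Z')$, and $Z'$ is chain transitive for $P^2$.
\end{proof}

\step{2}{Estimate the multipliers of $M_j$.}
By (\ref{eq:blocks}), $A_i(1,\zeta)=\lambda\,(1,\zeta')$ with $\lambda=\alpha_i+\omega\tp\zeta$ and $\zeta'=(d_i+S\zeta)/\lambda$.
The maps $\zeta\mapsto\zeta'$ are uniform contractions of a ball of radius $O(\varepsilon)$.
So any product $M$ of $n$ such matrices has a periodic sequence of slopes $\zeta_l$, with $\zeta_l$ and $\partial_a\zeta_l$ both $O(\varepsilon)$.
It has the eigenvalue $\lambda_M=\prod\lambda_l$.

In the moving coordinates $(s,y-s\zeta_l)$ each factor is block upper triangular.
Its diagonal blocks are $\lambda_l$ and $S-\zeta_{l+1}\omega\tp$, and its corner is $\omega\tp$.
Since $|\lambda_l|\ge\frac{1+q}{2}$, summing a geometric series gives, uniformly in $n$,
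\begin{equation}
M=\diag(\lambda_M,S_M)+O(\varepsilon|\lambda_M|), \qquad \|S_M\|\le q^n.
\label{eq:M}
\end{equation}
The other eigenvalues of $M$ are those of $S_M$.
Comparing top left entries gives $\lambda_{MM'}=\lambda_M\lambda_{M'}(1+O(\varepsilon))$.

For $j\ge0$ the product $M_j$ has $2^{j+1}$ factors.
An odd number of them are $A_L$, and $n_j\ge2^{j-1}$ of them are $A_R$.
So $\lambda_{M_j}=-e^{\ell_j}$, and $D_j$ has the sign of $-\ell_j$.
Moreover, with $\ell_{-1}=0$,
\begin{equation}
\ell_j=n_j\ln a+O(2^j\varepsilon^2), \qquad
\partial_a\ell_j\ge2^{j-2}, \qquad
\ell_{j+1}=\ell_j+2\ell_{j-1}+O(\varepsilon).
\label{eq:ell}
\end{equation}
The first two estimates give the unique zero $a_j=1+O(\varepsilon^2)$.

\step{3}{Prove parts 1 and 3.}
The map $G_0$ has $r=0$, so Lemma \ref{le:double} gives (\ref{eq:H}).
The map $x\mapsto-g_m(-x)$ satisfies (\ref{eq:class}) with $\beta=1$.
Hence in case I of Lemma \ref{le:blow} the set $Z$ lies in $s\ge0$.
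Since $\det(I-A_R)\ne0$, the matrix $A_R$ is hyperbolic, and $Z$ is a robust fixed point.
Case II occurs only in $\mathcal{S}$.
This proves part 1.

Put $P_j=\mathcal{R}^jG_1$; its matrices are $M_{j-1}^2$ and $M_j$.
In part 3 we have $\ell_j>0$ for $0\le j<k$, and $\ell_k<0$.
If $\ell_j\ge\theta$ for some $j<k$, then by (\ref{eq:ell}) all later terms would be at least $\theta/2$.
So $|\ell_j|\le2\theta$ for $j\le k$.
By (\ref{eq:M}) and Step 1, the maps $P_0,\ldots,P_k$ satisfy (\ref{eq:class}) with a uniform constant, and each has $r>0$.

Their right fixed points $X_j$ correspond to robust cycles of $G_1$ with the multipliers of $M_j$.
The least period of the $j$-th cycle is $2^j$, because a square cannot have a negative leading eigenvalue.
The last cycle is asymptotically stable.
All of them persist for $\tilde G$.

A chain transitive set of $P_j$ in $s\ge0$ is $\{X_j\}$.
One in $s\le0$ is $\{-X_{j-1}\}$ if $j\ge1$, and there is none if $j=0$.
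By Lemma \ref{le:double}, any other comes from one of $P_{j+1}$, and this requires $j<k$.
So the cycles above are the only chain transitive sets of $G_1$.
Part 3 now follows from Lemma \ref{le:blow}.

\step{4}{Prove part 2.}
If $a>a^*$, then $\ell_j\ge2^{j-2}(a-a^*)$ for all $j\ge0$.
Let $k$ be the first index with $\ell_k\ge\theta$.
Then $\ell_k\le4\theta$, and Step 1 applies to $P_0,\ldots,P_k$.
On $\mathcal{Q}(P_k)$ the map $P_k$ is, up to reflection, $G_1^{2^k}$, and the intermediate iterates avoid $\Sigma$.

Translate and rescale so that $o=0$ and $r=1$.
By (\ref{eq:M}), for small $\delta$ the map $\tilde G^{2^k}$ becomes $O(\varepsilon)$-close on $J\times\{|y|\le1\}$ to
\[
(s,y)\mapsto(\tau(s),\tilde Sy), \qquad
\tau(s)=\begin{cases}1+\alpha s,&s\le0,\\1-\beta s,&s\ge0.\end{cases}
\]
Here $J=[-\frac14,\frac98]$, $1\le\alpha\le e^{2\theta}$ and $e^\theta\le\beta\le e^{4\theta}$.
These maps $\tau$ form a compact family that does not depend on $\varepsilon$ or $k$.

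For small $\varepsilon$ the box is mapped into its interior, and the cone $|\xi_y|\le|\xi_s|$ is invariant.
In the cone, $|\xi_s|$ is multiplied by at least $1-O(\varepsilon)$ on the left and $\beta-O(\varepsilon)$ on the right.
Orbits enter $s>0$ with bounded gaps.
So the box contains a chaotic attracting set.

Some iterate of $\tau$ is uniformly expanding.
By \cite{MiSz80}, a piecewise monotone interval map whose iterates have exponentially growing variation has positive entropy, and its iterates have horseshoes with arbitrarily many branches.
So there are $n$ and disjoint closed intervals $J_1,J_2\subset J$ such that each $\tau^n(J_i)$ contains $J_1\cup J_2$ in its interior.

For the perturbed map, consider an arc in the box whose $s$-projection is $J_1$ or $J_2$.
Its $n$-th image contains arcs of both kinds.
Hence every sequence in $\{1,2\}$ is realized by an orbit, and the entropy is positive.
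By compactness, one $\varepsilon$ serves for the whole family.

\step{5}{Treat $|a-1|>\theta$.}
We have $a_\pm=1+O(\varepsilon^2)$ and $a_{\rm h}<4$.
If $a<1-\theta$, everything follows from part 1 of Theorem \ref{th:main}.

Let $a>1+\theta$.
For $a>4$, part 2 follows from Steps 5 and 6 of Appendix \ref{sec:A}.
For $a\le4$, apply the argument of Step 4 directly to $\tilde G$, with $\alpha=1$, $\beta=a$ and $J=[-8,2]$.

For part 1, condition (\ref{eq:H}) holds because $a>a_+$, and only case I needs attention.
On $Z$ we have $s'=m+\max(-s,as)+O(\varepsilon^2)$, uniformly in $a$.
Thus $s\ge m-O(\varepsilon^2)$ on $Z$, and $m+a\le1+O(\varepsilon^2)$.
It follows that $Z\cap\{s\le\frac12\}$ is mapped into $\{s<\frac12\}$.
By (\ref{eq:trap}), $s\ge\frac12$ on $Z$.
By (\ref{eq:det}), an eigenvalue $z$ of $A_R$ on the unit circle would satisfy $z-a=(z+1)K_1(z)=O(\varepsilon^2)$, which is impossible.
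So $Z$ is a robust fixed point.
\qed

\section{Proof of Theorem \ref{th:no}}
\label{sec:C}

In the first two steps we exhibit an algebraic curve on which regular and chaotic pairs alternate infinitely often.
The mechanism is the alternation of locking and chaos in non-invertible circle maps; compare \cite{MaTr86}.
The last two steps prove parts 2 and 3.

\step{1}{Reduce an example to a circle map.}
For large $t$ let
\[
A_L=\begin{bmatrix}-1&1\\0&0\end{bmatrix}, \qquad
A_R=\begin{bmatrix}-t&1\\ \nu-t&0\end{bmatrix}, \qquad \nu=1-\frac{1}{2t}.
\]
For $N>2$ append a zero block; this does not alter the invariant sets of $g_m$ or $G_r$.
Here $a=-\nu$ and $S=0$.
On invariant sets, $G_r$ is the map $s\mapsto r+s-(1-\nu)s^+$.
So (\ref{eq:H}) holds, and in case II the set $Z$ is a robust fixed point.

Complete orbits of $g_m$ satisfy
\[
s_{n+1}=m+(-s_n)^+-ts_n^+-(t-\nu)s_{n-1}^+.
\]
Suppose $m\le0$.
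Then positive terms are isolated, and $s_n>0$ implies $s_{n+2}=\nu s_n$.
If $s_0>0$ and $s_{-2}\le0$, then $s_{-1}\le0$, hence $s_{-3}\le0$, and the recurrence gives $s_0=s_{-2}$, a contradiction.
So $s_0>0$ implies $s_{-2}=s_0/\nu>s_0$.
Thus case I requires $m>0$, and we may rescale to $m=t$.

The left piece maps into the $s$-axis.
Let $s^*=(t^2-t)/(t^2-t+\nu)$ and $\Psi(s)=\nu t-(\nu-\frac12)s$.
Points of the axis return to it as follows:
\[
\begin{array}{lll}
s\le0: & \text{itinerary } L, & s\mapsto t-s,\\
0\le s\le s^*: & \text{itinerary } RRL, & s\mapsto\Psi(s),\\
s^*\le s\le1: & \text{itinerary } RRRRL, & \text{affinely onto } [\nu\Psi(s^*),\Psi(\nu)],\\
s\ge1: & \text{itinerary } RL, & s\mapsto\nu s.
\end{array}
\]
The third line follows from the second and fourth at the two endpoints, and by convexity in between.

Every point of the axis thus reaches $[\nu,1]$.
Identifying $\nu$ with $1$, we obtain a continuous return map $\Theta$ of a circle.
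Let $E=[\nu,s^*]$ and $F=[s^*,1]$.
As $t\to\infty$, $|E|\sim\frac{1}{2t}$ and $|F|\sim t^{-2}$.
On $E$ the slope of $\Theta$ is asymptotic to $-\frac{1}{2t}$, so the arc $J=\Theta(E)$ has length $\sim\frac{1}{4t^2}$.
On $F$ the slope is asymptotic to $\frac t2$.
The image of $F$ starts at the left end of $J$, makes one full turn, and continues to the right end of $J$.

Since $\ln(\Psi(s^*)/s^*)/\ln(1/\nu)\to\infty$, the arc $J$ travels around the circle infinitely often as $t$ increases.
So each of the two cases below occurs for arbitrarily large $t$.

\step{2}{Prove part 1.}
{\em Case A: $J\subset\intr E$.}
All of $E$ is attracted to a fixed point $p_0$ of $\Theta$.
Exactly one point stays in $F$ forever, namely a repelling fixed point $p_1\in\intr F$.
Both points give robust cycles of $g_t$.

Both eigenvalues of $A_R$ are less than $-1$.
The fixed point $X$ of the right piece is therefore a robust repeller, and it has no other preimage.
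By (\ref{eq:trap}), a chain transitive set other than $\{X\}$ and the cycle of $p_0$ avoids both $X$ and the basin of that cycle.
A complete orbit in such a set enters $s\le0$ at arbitrarily negative times.
Each time it reaches the circle after boundedly many steps, necessarily at $p_1$.
So the set is the cycle of $p_1$.
By Lemma \ref{le:blow} the pair is regular.

{\em Case B: $s^*$ is the midpoint of $J$.}
Let $F_1=J\cap F$.
The arc $\Theta(F_1)$ starts just left of $s^*$ and has length $\sim\frac{1}{16t}$, so it contains $F$ in its interior.
Hence there is a repelling fixed point $p\in\intr F_1$, and every point of $F$ has preimages in $\intr F_1$ converging to $p$.
Also $p=\Theta(p')$ for some $p'\in\intr E$, and $p'=\Theta(p'')$ for some $p''\in\intr F$.
This gives an orbit homoclinic to $p$ that avoids $\Sigma$.

So a small interval around $p$ has in its interior two disjoint closed subintervals, each mapped affinely onto it by an iterate of $g_t$.
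By composing the two branches in both orders we may take the same iterate for both.
This iterate maps planar neighborhoods of the subintervals into the axis.
The argument with arcs in Step 4 of Appendix \ref{sec:B} therefore applies to every close map, using thin rectangles about the subintervals.
By (\ref{eq:approx}), for all small $\mu>0$ and $\eta$ the map $f$ has an invariant set of size $O(\mu)$ with positive entropy.
So the pair is chaotic.

A semialgebraic set of pairs meets this curve in finitely many intervals of $t$.
It therefore contains either all large $t$ or none, which proves part 1.

\step{3}{Prove part 2.}
Let $T_j(z)=\det(zI-M_j)/\det(zI-M_{j-1}^2)$.
The two matrices differ only in their first columns, so the matrix determinant lemma gives
\begin{equation}
T_{j+1}(z^2)=\frac12\left(\frac{1}{T_j(z)}+\frac{1}{T_j(-z)}\right).
\label{eq:T}
\end{equation}
For $|a-1|\le\theta$, the number $T_j(-1)$ has the sign of $D_j$.
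If $\re T_j<0$ on the unit circle, then by (\ref{eq:T}) the same is true of all later $T_i$, and $D_i<0$ for $i\ge j$.

Put $U_j=(T_j-1)/(T_j+1)$, so that $\re T_j<0$ exactly when $|U_j|>1$.
With $U_\pm=U_j(\pm z)$, equation (\ref{eq:T}) reads
\[
U_{j+1}(z^2)=-\frac{U_++U_-+2U_+U_-}{2+U_++U_-}.
\]
For $a=1$ and $d=0$, every $U_j$ equals $1/z$.
Now take $a=1+\tau$ and $K_2=-\tau cK$, with $c$ and $K$ chosen below.
Using (\ref{eq:det}) and linearizing, we find for fixed $j$, uniformly on the circle,
\[
|U_j|^2-1=\tau\,\mathcal{L}^j(\psi_0-c\psi_1)+O(\tau^2), \qquad
\psi_0=1-\re z, \quad \psi_1=2\psi_0\re K,
\]
where
\[
(\mathcal{L}\psi)(z^2)=(1-\re z)\psi(z)+(1+\re z)\psi(-z).
\]
Note that $\psi_0(-1)=2$, and that $\mathcal{L}^j\psi_0\ge2$ for $j\ge1$.

Let $\omega=e^{{\rm i}\pi/2^k}$ and $0<\varrho<1$, and choose
\[
K(z)=\frac{1-\varrho}{2}\left(\frac{\omega}{z-\varrho\omega}+\frac{\bar\omega}{z-\varrho\bar\omega}\right).
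\]
To realize this, let the nonzero eigenvalues of $A_L$ be $-1$, $\sqrt{\varrho\omega}$ and its conjugate, with eigenvectors not in $\Sigma$.
A suitable $d=O(\tau)$ then gives $K_2=-\tau cK$.

As $\varrho\to1$, the function $\mathcal{L}^j\psi_1$ stays bounded, and it tends to zero uniformly away from $\omega^{\pm2^j}$.
So $\mathcal{L}^j\psi_1(-1)\to0$ for $j<k$ and for $j=k+1$.
Since $2K(\omega^{\pm1})\to1$ and $\omega^{2^k}=-1$, the value $\mathcal{L}^k\psi_1(-1)$ has a positive limit.
Finally, $\mathcal{L}^{k+1}\psi_1$ concentrates at $z=1$, where the weight $1-\re z$ vanishes.
So $\mathcal{L}^{k+2}\psi_1\to0$ uniformly.

Choose $c$ large, then $\varrho$ near $1$, and then $\tau>0$ small.
This gives $D_k>0$, $D_j<0$ for the other $j\le k+1$, and $|U_{k+2}|>1$ on the circle.
Hence $a_j<a<a_k$ for all $j\ne k$.

\step{4}{Prove part 3 and (\ref{eq:planar}).}
Let $N=2$.
On the unit circle, $\pi_j=|\det(zI-M_{j-1}^2)|^2\re T_j$ is a polynomial of degree at most two in $\re z$.
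Its quadratic coefficient is $2\Delta_j$, where $\Delta_j=\det M_j+\det M_{j-1}^2$.
Also $\pi_0=0$ at $z=1$.

Suppose $D_0<0$ and $\Delta_0\ge0$.
By convexity $\pi_0\le-\gamma(1-\re z)$.
So $\re T_0=\frac{1-a}{2}-\re K_2$ is bounded above by a negative constant, that is, $a>a_+$.
Conversely, $a>a_+$ gives $T_0(-1)<0$.
Since $\det(A_LA_R)\ge0$ implies $\Delta_0\ge0$, this proves (\ref{eq:planar}).

Now let $\max(a_0,a_1)<a\le1+\theta$, so that $D_0,D_1<0$.
If $\Delta_0\ge0$, the previous paragraph and (\ref{eq:T}) give $\re T_1<0$ on the circle.
If $\Delta_0<0$, then $\det M_0<0$ and $\Delta_1=\Delta_0\det M_0>0$.
Moreover $T_1(-1)<0$ and $T_1(1)=1/(2T_0(-1))<0$, so convexity again gives $\re T_1<0$.
In both cases every $D_j$ is negative, so $a\ge a^*$.
\qed

\end{document}
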